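\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\UG}{\operatorname{UG}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\NP}{\mathsf{NP}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{The Connectivity Threshold for Arc-Disjoint Strong and Antistrong Spanning Subdigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A digraph is antistrong if any two distinct vertices are joined, in either order, by a forward antidirected trail. Bang-Jensen, Bessy, Jackson and Kriesell asked whether digraphs containing an antistrong spanning subdigraph and an arc-disjoint strong spanning subdigraph can be recognized efficiently, and Ai, Gutin, Lei and Shi recently showed that this is NP-complete. For the classical packing problems of this kind, a constant amount of connectivity is known or conjectured to guarantee a solution.

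We prove that here no constant suffices, and we determine the threshold asymptotically. Every antistrong digraph of order $n$ with arc-connectivity at least $(1+o(1))\sqrt n$ contains the two subdigraphs, and the leading constant is best possible. High antistrong connectivity does not change the order of magnitude. For every $k\ge3$, we construct a $k$-strong and $k$-arc-antistrong oriented digraph of order $2(k+1)^2$ in which deleting the arcs of any directed path between two specified vertices destroys antistrong connectivity. The decision problem stays NP-complete when both connectivities are at least $n^{1/2-\varepsilon}$.
\end{abstract}

\section{Introduction}

High connectivity usually makes it possible to pack connected spanning structures. By the theorem of Nash-Williams and Tutte~\cite{NashWilliams,Tutte}, a $2k$-edge-connected graph contains $k$ edge-disjoint spanning trees. By Edmonds' theorem~\cite{Edmonds}, a $k$-arc-strong digraph contains $k$ arc-disjoint out-branchings. The same principle has guided work on packing problems that are NP-complete. Thomassen~\cite{ThomassenConf} conjectured that some constant arc-connectivity guarantees an out-branching and an in-branching with no common arc. Bang-Jensen and Yeo~\cite{BJY} conjectured the same for two strong spanning subdigraphs; see~\cite{BJBY,BY} for related results and~\cite{BJGbook} for general background.

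Removal theorems give further instances of the principle. Mader~\cite{MaderPath} proved that any two vertices $s,t$ of a $k$-arc-strong digraph are joined by a directed $(s,t)$-path whose arcs can be deleted so that the rest is $(k-1)$-arc-strong. Kawarabayashi, Lee, Reed and Wollan~\cite{KLRW} showed that in a sufficiently connected graph one can delete the edges of some $(s,t)$-path and retain any prescribed vertex-connectivity. Very recently, it was shown that a whole spanning tree can be deleted with little loss of edge-connectivity~\cite{KOY,Thin}. In this paper we show that the principle fails, by a polynomial margin, when strong connectivity is combined with antistrong connectivity.

A trail in a digraph is a \emph{forward antidirected trail} if it traverses its arcs alternately forwards and backwards, beginning and ending with a forward arc. Following Bang-Jensen, Bessy, Jackson and Kriesell~\cite{BBJK}, a digraph on at least three vertices is \emph{$k$-arc-antistrong} if it has $k$ arc-disjoint forward antidirected $(x,y)$-trails whenever $x\ne y$. For $k=1$ it is called \emph{antistrong}. A digraph is \emph{$k$-arc-strong} if it remains strong after the deletion of fewer than $k$ arcs. It is \emph{$k$-strong} if it has more than $k$ vertices and remains strong after the deletion of fewer than $k$ vertices; this implies that it is $k$-arc-strong. It is \emph{oriented} if no two of its arcs are opposite.

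By a \emph{mixed packing} of $D$ we mean two arc-disjoint spanning subdigraphs of $D$, one antistrong and the other strong. Bang-Jensen et al.~\cite[Question~9.1]{BBJK} asked for the complexity of deciding whether a mixed packing exists. Ai, Gutin, Lei and Shi~\cite{AGLS} proved that the problem is NP-complete, using digraphs of arc-connectivity at most two. On the other hand, every $2k$-arc-antistrong digraph has $k$ arc-disjoint antistrong spanning subdigraphs~\cite{BBJK}. This leads to the mixed counterpart of the conjectures above.

\begin{problem}[Connectivity threshold for mixed packings]\label{prob:main}
Is there a constant $k$ such that every $k$-arc-strong and $k$-arc-antistrong digraph has a mixed packing? If not, how fast must $k$ grow with the order of the digraph?
\end{problem}

Our first result answers the first question in the negative. The answer does not change if we assume vertex-connectivity and ask for a single path in place of a strong spanning subdigraph.

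\begin{theorem}\label{thm:negative}
For every $k\ge3$ there is a $k$-strong and $k$-arc-antistrong oriented digraph $D$ of order $2(k+1)^2$, with two vertices $s,t$, such that $D-A(P)$ is not antistrong for any directed $(s,t)$-path $P$. In particular, $D$ has no mixed packing.
\end{theorem}

Our second result shows that these examples have the smallest possible order, up to a factor $2+o(1)$. It also determines asymptotically the arc-connectivity that forces a mixed packing in an antistrong digraph.

\begin{theorem}\label{thm:threshold}
The following statements hold.
\begin{enumerate}
\item For all sufficiently large $k$, every antistrong $k$-arc-strong digraph of order at most $k^2-6k^{5/3}$ has a mixed packing.
\item For every $k\ge3$ there is an antistrong $k$-strong oriented digraph of order $k^2+3k+1$ with no mixed packing.
\end{enumerate}
\end{theorem}

Being antistrong is clearly necessary for a mixed packing. By Theorem~\ref{thm:threshold}, it is also sufficient once the arc-connectivity is at least $\sqrt n+O(n^{1/3})$, where $n$ is the order. In that range, existence can therefore be decided in linear time~\cite{BBJK}. The exponent $1/2$ is also the point at which the complexity changes.

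\begin{theorem}\label{thm:hard}
For every fixed $k\ge3$, it is NP-complete to decide whether a $k$-strong and $k$-arc-antistrong oriented digraph has a mixed packing. For every fixed $\varepsilon>0$, the same holds for oriented digraphs of order $n$ that are $k$-strong and $k$-arc-antistrong for some $k\ge n^{1/2-\varepsilon}$.
\end{theorem}

Theorems~\ref{thm:negative} and~\ref{thm:hard} are similar in spirit to Thomassen's highly connected digraphs that are not $2$-linked~\cite{ThomassenLink}, but the construction is different. Both theorems come from one digraph in which a directed path must choose among $k$ lanes at each of several stages. Encoding an assignment by such choices is a standard device; see~\cite{BY} and~\cite[Section~2]{BBJK}. We arrange that both connectivities are high, although a path cannot change lanes and prescribed sets of lane arcs are cuts for antistrong connectivity.

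For Theorem~\ref{thm:threshold}, we reserve at most $(1+o(1))n/k$ arcs so that no subdigraph of small degrees avoiding them can destroy antistrong connectivity. We then find a strong spanning subdigraph of small degrees among the other arcs, using a theorem of Bang-Jensen, Thomass\'e and Yeo~\cite{BJTY}.

Section~\ref{sec:prelim} contains notation and the known results that we use. Section~\ref{sec:negative} presents the constructions and proves Theorems~\ref{thm:negative}, \ref{thm:hard} and~\ref{thm:threshold}(ii). Theorem~\ref{thm:threshold}(i) is proved in Section~\ref{sec:positive}. We close with remarks on Eulerian digraphs and an open problem.

\section{Preliminaries}\label{sec:prelim}

Digraphs are finite and have neither loops nor parallel arcs, though they may have opposite arcs. Graphs are finite and simple. We write $[k]=\{1,\dots,k\}$, and logarithms are to base $2$. For a set $X$ of vertices of a graph, $d(X)$ is the number of edges with exactly one end in $X$, and $\vol(X)$ is the sum of the degrees of the vertices in $X$. For an edge set $F$, we let $d_F(z)$ be the number of edges of $F$ at the vertex $z$.

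The \emph{bipartite representation} $\cB(D)$ of a digraph $D$ has two vertices $v',v''$ for each $v\in V(D)$ and an edge $u'v''$ for each arc $uv$. We identify each arc with its edge. For $X\subseteq V(D)$ we put $X'=\{v':v\in X\}$ and $X''=\{v'':v\in X\}$.

\begin{theorem}[Bang-Jensen--Bessy--Jackson--Kriesell~\cite{BBJK}]\label{thm:bipartite}
A digraph $D$ on at least three vertices is $k$-arc-antistrong if and only if $\cB(D)$ is $k$-edge-connected. In particular, it is antistrong if and only if $\cB(D)$ is connected.
\end{theorem}

Indeed, the forward antidirected $(x,y)$-trails of $D$ are the $(x',y'')$-trails of $\cB(D)$, and being joined by $k$ edge-disjoint paths is a transitive relation. It follows that $D$ has a mixed packing exactly when $\cB(D)-A(H)$ is connected for some strong spanning subdigraph $H$.

An \emph{out-branching} is a spanning tree directed away from a root, and an \emph{in-branching} is one directed towards a root.

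\begin{theorem}[Bang-Jensen--Thomass\'e--Yeo~\cite{BJTY}]\label{thm:BTY}
Let $\lambda\ge2$ and $r=\lfloor\log\lambda\rfloor$. Every $\lambda$-arc-strong digraph $D$ has an out-branching $T$ with $d_T^+(v)\le d_D^+(v)/2^r+r$ for all $v\in V(D)$.
\end{theorem}

\begin{lemma}\label{lem:small-degree}
For $\lambda\ge2$, every $\lambda$-arc-strong digraph $D$ has a strong spanning subdigraph $H$ such that, for all $v\in V(D)$,
\[
 d_H^+(v)\le \frac{2d_D^+(v)}{\lambda}+\log\lambda+2
 \qquad\text{and}\qquad
 d_H^-(v)\le \frac{2d_D^-(v)}{\lambda}+\log\lambda+2.
\]
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:BTY} to $D$ and to its converse, obtaining an out-branching $T^+$ and an in-branching $T^-$. Let $H$ be the union of $T^+$, $T^-$ and a directed path from the root of $T^-$ to the root of $T^+$. Then $H$ is strong. The path and $T^-$ each contribute at most one to any out-degree, and $2^r>\lambda/2$. This gives the first bound, and the second is symmetric.
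\end{proof}

Let $R_k$ be the tournament on $\mathbb Z_{2k+1}$ in which each vertex $i$ has the out-neighbours $i+1,\dots,i+k$. Let $C_k$ be its Hamiltonian cycle formed by the arcs from $i$ to $i+1$.

\begin{lemma}\label{lem:tournament}
For $k\ge3$, the following statements hold.
\begin{enumerate}
\item $R_k$ is $k$-strong.
\item $\cB(R_k)-A(C_k)$ is connected.
\item $\cB(R_k)$ is $k$-edge-connected.
\end{enumerate}
\end{lemma}

\begin{proof}
If fewer than $k$ vertices are deleted, then each remaining vertex has an arc to the next remaining vertex in the cyclic order. This proves (i). For (ii), note that every $i'$ is adjacent to both $(i+2)''$ and $(i+3)''$.

The graph $\cB(R_k)$ is connected and $k$-regular. It is also vertex-transitive, since the rotations and the map exchanging $i'$ with $(-i)''$ are automorphisms. By a theorem of Mader~\cite{MaderTrans}, the edge-connectivity of a connected vertex-transitive graph equals its degree. This proves (iii).
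\end{proof}

\section{Highly connected digraphs with no mixed packing}\label{sec:negative}

Fix $k\ge3$. A \emph{$k$-system} $\Phi$ consists of an integer $m\ge1$ and a collection of \emph{constraints}. Each constraint is a sequence of $k$ pairs from $[m]\times[k]$, with repetitions allowed. An assignment $\sigma\colon[m]\to[k]$ \emph{violates} a constraint if $\sigma(j)=a$ for every pair $(j,a)$ in it. We call $\Phi$ \emph{solvable} if some assignment violates no constraint.

We associate a digraph $D(\Phi)$ with $\Phi$. Take disjoint copies $S_0,\dots,S_m$ of $R_k$. In each $S_j$, choose distinct vertices $p_{j,1},\dots,p_{j,k}$, called \emph{ports}, and a set $M_j$ of $k$ further vertices. For each constraint $c$, add two new sets $U_c$ and $W_c$ of $k$ vertices each, and label the $i$th vertex of $U_c$ by the $i$th pair of $c$. Then add the following arcs.
\begin{enumerate}
\item For each $(j,a)\in[m]\times[k]$, add a directed path $L_{j,a}$ from $p_{j-1,a}$ to $p_{j,a}$. Its internal vertices are all the vertices labelled $(j,a)$, in any order. We call this path a \emph{lane}.
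\item For each $j\in[m]$, add all arcs from $M_j$ to $M_{j-1}$.
\item For each constraint $c$, add all arcs from $M_m$ to $U_c$, from $U_c$ to $W_c$, and from $W_c$ to $M_0$.
\end{enumerate}
Every vertex of $U_c$ lies on exactly one lane. If $\Phi$ has $h$ constraints, then
\begin{equation}\label{eq:order}
 |V(D(\Phi))|=(m+1)(2k+1)+2kh.
\end{equation}

For a constraint $c$, let $E_c$ be the set of the $k$ lane arcs with tail in $U_c$, and put $Z_c=U_c'\cup W_c''$. The sets $Z_c$ are pairwise disjoint, and each induces a copy of $K_{k,k}$ in $\cB(D(\Phi))$. Let $B_0$ be the graph obtained from $\cB(D(\Phi))$ by deleting all of them. An arc with tail in $U_c$ either has its head in $W_c$ or belongs to $E_c$, and an arc with head in $W_c$ has its tail in $U_c$. Hence
\begin{equation}\label{eq:cut}
 \text{the edges leaving $Z_c$ are exactly those of $E_c$, and they all end in $B_0$.}
\end{equation}

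\begin{lemma}\label{lem:connectivity}
The digraph $D(\Phi)$ is oriented, $k$-strong and $k$-arc-antistrong.
\end{lemma}

\begin{proof}
No added arc has both ends in the same $S_j$. Two lanes share at most one vertex, and no lane meets a set $M_j$ or $W_c$. Every arc in (ii) and (iii) has an end in such a set, and no two of these arcs are opposite. Thus $D(\Phi)$ is oriented.

Delete a set $X$ of fewer than $k$ vertices. Each $S_j-X$ is strong by Lemma~\ref{lem:tournament}. For each $j\in[m]$, the $k$ lanes from $S_{j-1}$ to $S_j$ are vertex-disjoint, so one of them survives. An arc from $M_j$ to $M_{j-1}$ survives as well. Hence all the digraphs $S_j-X$ lie in one strong component. None of the sets $M_m,U_c,W_c,M_0$ is contained in $X$. Every remaining vertex of $U_c\cup W_c$ therefore lies on a surviving directed path from $M_m$ to $M_0$. So $D(\Phi)-X$ is strong.

For the last assertion we use a simple fact. Suppose that a $k$-edge-connected graph is joined by at least $k$ edges to a new vertex, or to a disjoint $k$-edge-connected graph. Then the resulting graph is $k$-edge-connected. Each $\cB(S_j)$ is $k$-edge-connected, and consecutive ones are joined by at least $k^2$ edges. Each vertex of $U_c''$ has $k$ neighbours in $M_m'$, and each vertex of $W_c'$ has $k$ neighbours in $M_0''$. Hence $B_0$ is $k$-edge-connected. By~\eqref{eq:cut}, each copy of $K_{k,k}$ on a set $Z_c$ is joined to $B_0$ by $k$ edges. Thus $\cB(D(\Phi))$ is $k$-edge-connected, and Theorem~\ref{thm:bipartite} applies.
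\end{proof}

\begin{lemma}\label{lem:equivalence}
Let $s\in V(S_0)$ and $t\in V(S_m)$. The following statements are equivalent.
\begin{enumerate}
\item $\Phi$ is solvable.
\item $D(\Phi)$ has a mixed packing.
\item $D(\Phi)-A(P)$ is antistrong for some directed $(s,t)$-path $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (i), and let $\sigma$ violate no constraint. Let $H$ be the spanning subdigraph formed by
\begin{itemize}
\item the copy of $C_k$ in every $S_j$;
\item the lane $L_{j,\sigma(j)}$ and one arc from $M_j$ to $M_{j-1}$, for every $j\in[m]$;
\item perfect matchings from $M_m$ to $U_c$, from $U_c$ to $W_c$ and from $W_c$ to $M_0$, for every constraint $c$.
\end{itemize}
The arcs of the first two types put all vertices of $S_0,\dots,S_m$ in one strong component. Those of the third type put every other vertex on a directed path from $M_m$ to $M_0$. So $H$ is strong.

We show that $\cB(D(\Phi))-A(H)$ is connected. Each $\cB(S_j)$ stays connected by Lemma~\ref{lem:tournament}(ii), and consecutive ones are still joined by an edge. Each vertex of $U_c''\cup W_c'$ keeps $k-1$ edges to $M_m'\cup M_0''$. Hence $B_0-A(H)$ is connected. Each $Z_c$ now induces $K_{k,k}$ minus a perfect matching, which is connected because $k\ge3$. Since $\sigma$ does not violate $c$, some vertex of $U_c$ lies on a lane not used by $H$. Thus an edge of $E_c$ survives and joins $Z_c$ to $B_0$. This proves (ii).

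A strong spanning subdigraph contains a directed $(s,t)$-path, so (ii) implies (iii).

Finally, let $P$ be as in (iii), and fix $j\in[m]$. Let $v$ be the first vertex of $P$ in $S_j\cup\dots\cup S_m$. Every arc entering this union is the last arc of a lane. Hence $P$ reaches $v$ by the last arc of some lane $L_{i,a}$ with $i\ge j$. The in-neighbours of an internal vertex of a lane are its predecessor on the lane and the vertices of $M_m$. As $P$ does not meet $M_m$ before $v$, tracing $P$ backwards from $v$ shows that it contains the whole of $L_{i,a}$. In particular, $P$ meets $S_{i-1}$ before $v$, which forces $i=j$. Put $\sigma(j)=a$.

We have defined an assignment $\sigma$ such that $P$ contains $L_{j,\sigma(j)}$ for every $j$. If $\sigma$ violated a constraint $c$, then $E_c\subseteq A(P)$. By~\eqref{eq:cut}, the graph $\cB(D(\Phi))-A(P)$ would then be disconnected, contrary to the choice of $P$. This proves (i).
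\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Let $m=1$. For each $a\in[k]$, take the constraint consisting of $k$ copies of $(1,a)$. Every assignment violates one of these constraints, so the resulting system $\Phi$ is not solvable. By~\eqref{eq:order}, the order of $D(\Phi)$ is $2(2k+1)+2k^2=2(k+1)^2$. The theorem follows from Lemmas~\ref{lem:connectivity} and~\ref{lem:equivalence}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By Theorem~\ref{thm:bipartite}, a proposed mixed packing can be checked in polynomial time. Hence the problem is in $\NP$.

We reduce from 3-SAT. Consider a formula with variables $x_1,\dots,x_m$ and $\ell$ clauses, and let $k\ge3$. We read $\sigma(j)=1$ as ``$x_j$ is true'' and $\sigma(j)=2$ as ``$x_j$ is false''. For all $j\in[m]$ and $3\le a\le k$, we exclude the value $\sigma(j)=a$ by a constraint consisting of $k$ copies of $(j,a)$. For each clause, we form a constraint from the three pairs that make its literals false, repeating one of them to reach length $k$. The resulting system $\Phi$ is solvable if and only if the formula is satisfiable. Lemmas~\ref{lem:connectivity} and~\ref{lem:equivalence} now give the assertion for fixed $k$.

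By~\eqref{eq:order}, the order of $D(\Phi)$ is
\[
 n=(m+1)(2k+1)+2k\bigl(\ell+m(k-2)\bigr)\le4k^2(m+\ell).
\]
Given $\varepsilon>0$, take $k=(4(m+\ell))^{\lceil1/\varepsilon\rceil}$. The reduction is still polynomial, and $n\le k^{2+\varepsilon}$. Therefore $k\ge n^{1/(2+\varepsilon)}\ge n^{1/2-\varepsilon}$.
\end{proof}

If the digraph only has to be antistrong, about half as many vertices suffice.

\begin{proof}[Proof of Theorem~\ref{thm:threshold}\textup{(ii)}]
Take disjoint $k$-sets $V_0,\dots,V_k$, with indices modulo $k+1$. Let $Q$ be the digraph with all arcs from $V_i$ to $V_{i+1}$ for every $i$. Add a disjoint copy $S$ of $R_k$. For each $i\in[k]$, add an arc $u_is_i$, where $u_i\in V_i$ and $s_1,\dots,s_k$ are distinct vertices of $S$. Finally, add a matching of $k$ arcs from $V(S)\setminus\{s_1,\dots,s_k\}$ to $V_1$. The resulting digraph $D$ is oriented and has order $k(k+1)+2k+1=k^2+3k+1$.

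Both $Q$ and $S$ are $k$-strong, and they are joined by a matching of size $k$ in each direction. Hence $D$ is $k$-strong.

The components of $\cB(Q)$ have the vertex sets $Y_i=V_i'\cup V_{i+1}''$ for $0\le i\le k$. The matching from $S$ to $V_1$ joins $Y_0$ to the connected graph $\cB(S)$. For $i\in[k]$, the edge $u_i's_i''$ joins $Y_i$ to $\cB(S)$ and is the only edge leaving $Y_i$. Thus $D$ is antistrong, and every antistrong spanning subdigraph contains all the arcs $u_is_i$. No other arc enters $S$, so $D$ has no mixed packing.
\end{proof}

\section{Mixed packings above the threshold}\label{sec:positive}

The main step concerns undirected graphs. Call a set $F$ of edges of a graph $G$ \emph{$\alpha$-sparse} if $d_F(z)\le\alpha d_G(z)$ for every vertex $z$. We show that a few reserved edges protect a connected graph against the deletion of every sparse set.

In the next two lemmas, $G=(V,E)$ is a connected bipartite graph of minimum degree at least $k\ge1$. We fix real numbers $0<\alpha<\gamma$ such that
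\[
 \psi:=\gamma+2\alpha\log\vol(V)<1.
\]
A \emph{core} is a set $X\subseteq V$ with $|X|\ge2(1-\psi)k$ that lies within a single component of $G-F$ for every $\alpha$-sparse set $F$.

The first lemma uses the logarithmic potential familiar from expander decompositions~\cite{KVV}. It also uses the fact that a set with a relatively small boundary in a simple graph of large minimum degree must be large, which was exploited by Kawarabayashi and Thorup~\cite{KT}.

\begin{lemma}\label{lem:core}
Every nonempty set $Y\subseteq V$ with $d(Y)\le\gamma\vol(Y)$ contains a core.
\end{lemma}

\begin{proof}
For nonempty $X\subseteq V$, define
\[
 \varphi(X)=\vol(X)\left(\gamma+2\alpha\log\frac{\vol(V)}{\vol(X)}\right).
\]
Then $d(Y)\le\varphi(Y)$. Choose an inclusion-minimal nonempty set $X\subseteq Y$ with $d(X)\le\varphi(X)$. We show that $X$ is a core.

Suppose that $X$ meets two components of $G-F$ for some $\alpha$-sparse $F$. Then $X$ has a partition into nonempty sets $X_1,X_2$ such that all edges between them lie in $F$. We may assume that $\vol(X_1)\le\vol(X_2)$. There are at most $\alpha\vol(X_1)$ such edges, so
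\[
 d(X_1)+d(X_2)\le d(X)+2\alpha\vol(X_1).
\]
On the other hand,
\[
 \varphi(X_1)+\varphi(X_2)-\varphi(X)
 =2\alpha\sum_{i=1}^2\vol(X_i)\log\frac{\vol(X)}{\vol(X_i)}
 \ge2\alpha\vol(X_1).
\]
It follows that $d(X_i)\le\varphi(X_i)$ for some $i\in\{1,2\}$, contradicting the minimality of $X$.

It remains to bound $|X|$. We have $d(X)\le\varphi(X)\le\psi\vol(X)$. Since $G$ is simple and bipartite, $X$ spans at most $|X|^2/4$ edges. Therefore
\[
 (1-\psi)k|X|\le(1-\psi)\vol(X)\le\vol(X)-d(X)\le\frac{|X|^2}{2},
\]
which gives $|X|\ge2(1-\psi)k$.
\end{proof}

The cores need not cover $V$, and joining them by arbitrary paths would lose a constant factor. To obtain the sharp bound, we join them by single edges and large stars.

\begin{lemma}\label{lem:reserve}
There is a set $R\subseteq E$ with
\[
 |R|\le\frac{|V|}{2k(1-\psi)(1-\alpha/\gamma)}
\]
such that $G-F$ is connected for every $\alpha$-sparse set $F\subseteq E\setminus R$.
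\end{lemma}

\begin{proof}
Let $X_1,\dots,X_q$ be a maximal family of pairwise disjoint cores. Lemma~\ref{lem:core} with $Y=V$ shows that $q\ge1$. The size of a core gives
\begin{equation}\label{eq:q}
 q\le\frac{|V|}{2k(1-\psi)}.
\end{equation}

Given $R\subseteq E$, call two vertices \emph{$R$-equivalent} if they lie in the same component of $G-F$ for every $\alpha$-sparse $F\subseteq E\setminus R$. This is an equivalence relation, and its classes can only merge when $R$ grows. The two ends of an edge of $R$ are equivalent, and each core lies within one class. Call a class \emph{large} if it contains one of $X_1,\dots,X_q$.

Start with $R=\emptyset$. As long as there is more than one class, enlarge $R$ as follows. Let $Y$ be the set of vertices that lie in no large class.

If $Y=\emptyset$, add to $R$ an edge joining two different classes. Such an edge exists because $G$ is connected. The number of large classes drops by at least one.

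Suppose that $Y\ne\emptyset$. The set $Y$ is disjoint from $X_1,\dots,X_q$, so it contains no core, by maximality. Lemma~\ref{lem:core} yields $d(Y)>\gamma\vol(Y)$. Hence some $z\in Y$ has more than $\gamma d_G(z)$ neighbours in large classes. No large class $K$ contains more than $\alpha d_G(z)$ of them. Otherwise, every $\alpha$-sparse set would miss an edge from $z$ to $K$, and $z$ would belong to $K$. Thus the number $p$ of large classes containing a neighbour of $z$ satisfies $p>\gamma/\alpha>1$. Add to $R$ one edge from $z$ to each of these classes. This adds $p$ edges and reduces the number of large classes by at least
\[
 p-1\ge(1-\alpha/\gamma)p.
\]

In both cases the number of large classes decreases, so the process terminates. Moreover, the decrease is at least $1-\alpha/\gamma$ times the number of edges added. There are at most $q$ large classes initially, so the final set satisfies $|R|\le q/(1-\alpha/\gamma)$. Together with~\eqref{eq:q}, this gives the stated bound. At the end all vertices are $R$-equivalent, as required.
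\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}\textup{(i)}]
Put
\[
 \gamma=k^{-1/3},\qquad \alpha=3k^{-2/3},\qquad \lambda=\lceil k^{2/3}\rceil.
\]
We take $k$ large enough that
\begin{equation}\label{eq:large-k}
 \gamma<\frac16,\qquad 2\alpha\log(2k^4)\le\gamma,\qquad \log\lambda+2\le k^{1/3}.
\end{equation}
Let $D$ be an antistrong $k$-arc-strong digraph of order $n\le k^2-6k^{5/3}=k^2(1-6\gamma)$, and let $G=\cB(D)$. Then $G$ is a connected bipartite graph on $2n$ vertices with minimum degree at least $k$. Its total volume is at most $2n^2\le2k^4$, so $\psi\le2\gamma<1$ by~\eqref{eq:large-k}. Also $\alpha/\gamma=3\gamma<1$. Lemma~\ref{lem:reserve} therefore provides a set $R$ of arcs with
\[
 |R|\le\frac{n}{k(1-2\gamma)(1-3\gamma)}
 \le k\,\frac{1-6\gamma}{1-5\gamma}
 \le k(1-\gamma)=k-k^{2/3}.
\]
Since $k-|R|$ is an integer, $D-R$ is $\lambda$-arc-strong.

Let $H$ be the strong spanning subdigraph of $D-R$ given by Lemma~\ref{lem:small-degree}, and put $F=A(H)$. The degrees of $v'$ and $v''$ in $G$ are $d_D^+(v)$ and $d_D^-(v)$, respectively. Using~\eqref{eq:large-k} and $d_G(z)\ge k$, we obtain
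\[
 d_F(z)\le\frac{2d_G(z)}{\lambda}+\log\lambda+2
 \le2k^{-2/3}d_G(z)+k^{1/3}
 \le\alpha d_G(z)
\]
for every vertex $z$ of $G$. So $F$ is $\alpha$-sparse and disjoint from $R$, and hence $G-F$ is connected. By Theorem~\ref{thm:bipartite}, the digraphs $D-A(H)$ and $H$ form a mixed packing.
\end{proof}

\section{Concluding remarks}

Theorems~\ref{thm:negative} and~\ref{thm:threshold} show that the connectivity required in Problem~\ref{prob:main} is of order $\sqrt n$. The second mixed problem studied in~\cite{AGLS,BBJK} behaves quite differently, although it is also NP-complete. It asks for arc-disjoint spanning subdigraphs $D_1,D_2$ such that $D_1$ is antistrong and the underlying simple graph $\UG(D_2)$ is $2$-edge-connected. If $D$ is $8$-arc-antistrong, then $\cB(D)$ has four edge-disjoint spanning trees~\cite{NashWilliams,Tutte}. Let one of them form $D_1$ and the other three form $D_2$. At least three arcs of $D_2$ cross each bipartition of $V(D)$, and they give at least two edges of $\UG(D_2)$. So a constant suffices for that problem.

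Our examples have cuts with far more arcs in one direction than in the other, and some imbalance is unavoidable. A spanning tree of a graph is \emph{$\theta$-thin} if it contains at most a $\theta$-fraction of the edges of every cut. Let $D$ be Eulerian, and suppose that $\cB(D)$ has a $\theta$-thin spanning tree $T$ with $\theta<1/2$. For $\emptyset\ne X\subsetneq V(D)$, the cut of $\cB(D)$ defined by $X'\cup X''$ consists of the arcs entering or leaving $X$. Exactly half of them leave $X$, so $T$ misses an arc leaving $X$. Hence $T$ and its complement form a mixed packing. Anari and Oveis Gharan~\cite{AOG} proved that every $k$-edge-connected graph of order $n$ has a $((\log\log n)^{O(1)}/k)$-thin spanning tree. Thus a $k$-arc-antistrong Eulerian digraph has a mixed packing already for $k=(\log\log n)^{O(1)}$. The recent preprint~\cite{Thin} improves the thinness to $C/k$ for an absolute constant $C$. Given that result, any $k>2C$ suffices for Eulerian digraphs.

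The examples do not contradict the conjectures of Thomassen and of Bang-Jensen and Yeo, because the sets $E_c$ are cuts of $\cB(D)$ and need not be cuts of $D$.

One constant remains undetermined. Let $N(k)$ be the smallest order of a $k$-arc-strong and $k$-arc-antistrong digraph with no mixed packing. We have proved that
\[
 (1-o(1))k^2\le N(k)\le2(k+1)^2.
\]
It would be interesting to know whether $N(k)=(2+o(1))k^2$.

\end{document}
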